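\documentclass[10pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\cl}{cl}
\newcommand{\dg}{^\circ}

\title{The exact number of colours needed to nicely colour a large sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A coloured tiling is nice if its tiles have diameter less than $1$ and tiles of equal colour are more than $1$ apart. Ágoston proved that a nice tiling of a sphere of radius $r\ge 46.5/\pi\approx14.8$ needs at least $8$ colours. We prove this for every $r\ge1$, and we allow the tiles to be arbitrary sets, possibly disconnected. The constant $1$ cannot be replaced by anything below $\sqrt3/2\approx0.866$. We also construct a nice tiling with $8$ colours on every sufficiently large sphere, so for these spheres the answer is exactly $8$. As a consequence of the first result, the lower bound for nice tilings of $3$-dimensional space rises from $8$ to $12$.
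\end{abstract}

\section{Introduction}

\subsection{Colourings of the plane}

How many colours are needed for the points of the plane if points at distance $1$ must get different colours? This is the Hadwiger--Nelson problem. Isbell's periodic colouring of the hexagonal tiling shows that $7$ colours are enough. De Grey \cite{dg} raised the lower bound from $4$ to $5$ in 2018, and a recent preprint of OpenAI \cite{oai} raises it to $6$. In $\mathbb R^3$ the current lower bound is $7$ (Koshelev, Kupavskii, Voronov (2026) \cite{kkv}, building on \cite{oai}) and the upper bound is $15$ (Coulson (2002) \cite{c}, Radoičić, Tóth (2003) \cite{rt}).

\subsection{Tilings}

The colourings behind both upper bounds consist of small pieces, and pieces of one colour lie far from each other. We take just this property as our definition.

\begin{definition}
A \emph{nice $k$-covering} of $X\subseteq\mathbb R^3$ is a family of non-empty sets, called \emph{tiles}, whose union is $X$, together with a colouring of the tiles by at most $k$ colours, such that

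1) every tile has Euclidean diameter less than $1$;

2) any two tiles of the same colour have Euclidean distance more than $1$.
\end{definition}

A \emph{nice tiling} of a surface, in the sense of Ágoston \cite{a}, is the special case in which the tiles are disjoint regions, each bounded by finitely many Jordan curves. Thomassen \cite{t}, who introduced the notion, also asked for simply connected tiles. He showed that $7$ colours are necessary on a class of surfaces containing the plane and all large spheres. In the plane, Voronov \cite{v} obtained the same bound for every colouring that avoids an interval of distances.

\subsection{Colourings of spheres}

Without restrictions on the colouring, a sphere of radius $r>\frac12$ needs at least $4$ colours (Cherkashin, Voronov \cite{cv}). Sirgedas \cite{si} described $7$-colourings for all radii above about $12.44$, with the last step checked numerically. His tilings are not nice, since some tiles of equal colour are at distance exactly $1$. For nice tilings, the best result we know of is the following.

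\begin{theorem}[Ágoston \cite{a}]\label{thm:agoston}
A nice tiling of a sphere of radius $r\ge46.5/\pi$ uses at least $8$ colours.
\end{theorem}

It follows that nice tilings of $\mathbb R^3$ need at least $8$ colours as well. The upper bound recorded in \cite{a} for nice tilings of spheres is $15$, inherited from $\mathbb R^3$.

\section{The new results}

\begin{theorem}\label{thm:lower}
A sphere of radius $r\ge1$ has no nice $7$-covering.
\end{theorem}

\begin{theorem}\label{thm:upper}
There is an $r_0$ such that every sphere of radius $r\ge r_0$ has a nice tiling with $8$ colours and simply connected tiles.
\end{theorem}

So the minimum number of colours on a large sphere is exactly $8$, with any of the three definitions above. The value $1$ in Theorem \ref{thm:lower} is just what is needed for the next statement.

\begin{corollary}\label{cor:space}
A nice covering of $\mathbb R^3$ uses at least $12$ colours.
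\end{corollary}

We first sketch the proofs and indicate which ideas are borrowed.

As in \cite{a}, the lower bound comes from a triangulation whose square is $7$-coloured, and from sweeping the sphere with short cycles. Such triangulations can be arbitrarily long tubes \cite{a}. To get rid of these, we use a smallest surface inside the intersection graph of the tiles that still covers the sphere an odd number of times. In this surface every $3$-cycle is a face (Section \ref{sec:converting}). A local analysis then shows that cycles of length $6$ suffice for the sweep, where \cite{a} needs length $44$ (Section \ref{sec:reworded}). For $r\ge1$, a loop through six tiles fits into a hemisphere, and this gives the contradiction. The curvature count, the contraction steps in Lemma \ref{lem:light} and the rigidity around a vertex of degree $6$ are adapted from \cite{a}.

For the upper bound we follow Sirgedas \cite{si} in starting from a subdivided icosahedron and using Isbell colourings on large patches. Our patches are separated by walls, along which one colour is exchanged for the unused eighth colour. We give three explicit ways in which walls can meet, and use a presentation of the symmetric group to connect the walls up (Section \ref{sec:eight}). Finally we move the tiling to the sphere with small distortion (Section \ref{sec:back}).

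\subsection{Converting the covering to a triangulation}\label{sec:converting}

Following \cite{a}, call a vertex colouring of a graph \emph{nice} if vertices at graph distance $1$ or $2$ have different colours. A triangulation of a connected closed surface is \emph{flag} if it is a simplicial complex, all degrees are at least $4$, and every $3$-cycle bounds a face.

Suppose that a sphere $S$ of radius $r\ge1$ has a nice $7$-covering. There are finitely many tiles, since those of one colour are more than $1$ apart. We replace the tiles by their closures, which keeps the covering nice. In this section distances on $S$ are angles at the centre. As $r\ge1$, every tile has diameter less than $\pi/3$.

Let $N$ be the graph with a vertex $u$ for each tile $T_u$ and an edge for each pair of intersecting tiles. It is connected, because $S$ is. Two tiles meeting a common tile are at Euclidean distance less than $1$, so $N$ is nicely $7$-coloured. In particular its degrees are at most $6$.

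Choose a point $x_u\in T_u$ for each vertex and a point $p_{uv}\in T_u\cap T_v$ for each edge of $N$. Also choose a geodesic triangulation $K$ of $S$ whose triangles have diameter less than $\pi/6$ and less than the distance between any two disjoint tiles. Consider all shortest arcs between non-antipodal pairs of the chosen points and the vertices of $K$, and fix a triangulation of $S$ in which these arcs are unions of edges. Chains on $S$ are taken in this triangulation, with coefficients modulo $2$. We write $ab$ for an arc ($aa=0$) and $(a_1\dots a_k)$ for a closed polygon.

Every $1$-cycle $z$ on $S$ bounds exactly two $2$-chains, and their sum is $S$. If $z$ lies in an open hemisphere, exactly one of the two lies in that hemisphere; denote it by $[z]$. It does not depend on the hemisphere, because the complements of two open hemispheres always meet. Clearly
\begin{equation}\label{eq:add}
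[z+z']=[z]+[z']\quad\text{if $z$ and $z'$ lie in a common open hemisphere.}
\end{equation}
We use the classical fact that a closed polygon of length less than $2\pi$ lies in an open hemisphere. Indeed, if $a$ and $b$ halve its length, then each of its points $y$ has $d(y,a)+d(y,b)<\pi$, and so $\langle y,a+b\rangle>0$.

For a cycle $C=u_1\dots u_k$ of $N$ with $k\le6$, we can therefore define
\[
F(C)=\bigl[(p_{u_1u_2}\,p_{u_2u_3}\dots p_{u_ku_1})\bigr]+\sum_{i=1}^k\bigl[(p_{u_{i-1}u_i}\,x_{u_i}\,p_{u_iu_{i+1}})\bigr].
\]
We call the last $k$ summands \emph{corner terms}. With $\gamma(uv)=x_up_{uv}+p_{uv}x_v$, the boundary of $F(C)$ is the sum of $\gamma(uv)$ over the edges of $C$.

\begin{lemma}\label{lem:theta}
Let three internally disjoint paths of $N$ join $u$ to $w$, and let the first have at most $2$ edges. If the three cycles $C_{12},C_{13},C_{23}$ they form have length at most $6$, then $F(C_{12})+F(C_{13})+F(C_{23})=0$.
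\end{lemma}

\begin{proof}
Let $P_i$ be the broken line through the points chosen for the edges of the $i$th path. It goes from some $p_i\in T_u$ to some $q_i\in T_w$. The corner terms at inner vertices of the paths occur twice and cancel. By \eqref{eq:add}, those at $u$ add up to $[(p_1p_2p_3)]$ and those at $w$ to $[(q_1q_2q_3)]$. Applying \eqref{eq:add} in a hemisphere containing the polygon of $C_{ij}$, the first term of $F(C_{ij})$ equals
\[
[(p_iq_iq_jp_j)]+[P_i+p_iq_i]+[P_j+p_jq_j].
\]
Hence the sum in the lemma is
\[
[(p_1p_2p_3)]+[(q_1q_2q_3)]+\sum_{i<j}[(p_iq_iq_jp_j)].
\]
The points $p_1$ and $q_1$ lie in a common tile, so all six points are at distance less than $\pi/6+\pi/3=\pi/2$ from the midpoint of $p_1q_1$. The five polygons add up to $0$, and \eqref{eq:add} finishes the proof.
\end{proof}

\begin{lemma}\label{lem:flag}
$N$ has a subgraph $G$ which is a flag triangulation of a connected closed surface, is not $6$-regular, and satisfies $\sum_\tau F(\tau)=S$, where $\tau$ runs over the faces of $G$.
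\end{lemma}

\begin{proof}
A \emph{$2$-cycle} of $N$ is a set $Z$ of triangles of $N$ containing every edge an even number of times. The chain $F(Z)=\sum_{\tau\in Z}F(\tau)$ then has no boundary, so it is $0$ or $S$. In the second case we call $Z$ \emph{essential}.

\smallskip
\emph{An essential $2$-cycle exists.} For each vertex $y$ of $K$ choose $\lambda(y)$ with $y\in T_{\lambda(y)}$. Adjacent vertices of $K$ go to equal or adjacent vertices of $N$. Thus $Z_0=\sum_{\tau\in K}\lambda(\tau)$ is a $2$-cycle, where degenerate triangles count as $0$. For an edge $yy'$ of $K$, with $\gamma(uu)=0$, put
\[
Q_{yy'}=yy'+yx_{\lambda(y)}+\gamma\bigl(\lambda(y)\lambda(y')\bigr)+x_{\lambda(y')}y'.
\]
If $\tau=yy'y''$ is a triangle of $K$, then $\tau$ and the tiles chosen for its vertices lie in the open hemisphere centred at $y$. So \eqref{eq:add} gives
\[
\tau+F(\lambda(\tau))=[Q_{yy'}]+[Q_{y'y''}]+[Q_{y''y}].
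\]
Summing over $\tau$, we get $F(Z_0)=S$.

Now let $Z$ be any essential $2$-cycle with the fewest triangles. No non-empty proper subset of $Z$ is a $2$-cycle, since it or its complement would be essential. If $a,b,c,d$ are pairwise adjacent, Lemma \ref{lem:theta} gives
\[
F(abc)+F(abd)=F(acbd)=F(acd)+F(bcd).
\]
So $Z$ stays essential when we add the four triangles of the tetrahedron $abcd$ modulo $2$.

\smallskip
\emph{$Z$ is a surface.} The \emph{link} of a vertex $v$ of $Z$ consists of the edges $ab$ with $vab\in Z$. It has at most $6$ vertices, all of even degree. It has no triangle $abc$, as adding the tetrahedron $vabc$ would make $Z$ smaller.

Call an edge \emph{heavy} if it lies in four triangles of $Z$. Suppose $va$ is heavy, with third vertices $c_1,\dots,c_4$. In the link of $v$ the $c_j$ are pairwise non-adjacent, so all of them are adjacent to a sixth vertex $b$, and the link is $K_{2,4}$. Thus each endpoint of a heavy edge lies on exactly two heavy edges, and these have the same four third vertices. Following heavy edges we get a cycle $a_1\dots a_m$ with $a_ia_{i+1}c_j\in Z$ for all $i,j$. The triangles with $j\in\{1,2\}$ form a $2$-cycle properly contained in $Z$, a contradiction.

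So there are no heavy edges, and each link is a single cycle of length $4$, $5$ or $6$. Hence $Z$ is a closed surface, and it is connected by minimality. Let $G$ be its graph.

\smallskip
\emph{$G$ is flag.} Let $abc$ be a $3$-cycle of $G$ that is not in $Z$. Suppose $abx,acx\in Z$ for some $x$, and add the tetrahedron $abcx$. If $bcx\in Z$, the result is smaller than $Z$. Otherwise it has the same size as $Z$ and $bc$ is heavy in it. Both are impossible. By symmetry, no vertex forms faces with two of the edges $ab$, $ac$, $bc$.

It follows that $b$ and $c$ are opposite vertices of the link of $a$, which is a $6$-cycle. The vertex $a$ and its neighbours carry all $7$ colours, and each of them is adjacent to $b$ or $c$. If $bcx$ is a face, then $x$ is within distance $2$ of all seven, so it is one of them. But then $abx$ or $acx$ is a face, a contradiction.

\smallskip
\emph{$G$ is not $6$-regular.} Otherwise $G=N$, because $N$ is connected and has degrees at most $6$. As $G$ is flag, $\lambda$ is then a simplicial map from the sphere to the surface $Z$. This surface has Euler characteristic $0$, so its universal cover is the plane and $\lambda$ is null-homotopic. Hence $Z_0$ is zero in $H_2(Z;\mathbb Z_2)$, that is, $Z_0=\emptyset$. This contradicts $F(Z_0)=S$.
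\end{proof}

The \emph{curvature} of a vertex of $G$ is $6$ minus its degree in $G$; it is never negative. A \emph{disc} is a union of faces homeomorphic to a closed disc. Its \emph{inner curvature} is the sum of the curvatures of its interior vertices, and its \emph{total curvature} is the sum over all of its vertices. We call a disc \emph{light} if its boundary has length at most $6$ and its inner curvature is at most $5$.

\begin{lemma}\label{lem:light}
If $D$ is a light disc of $G$ with boundary $C$, then $\sum_{\tau\subseteq D}F(\tau)=F(C)$.
\end{lemma}

\begin{proof}
We use induction on the number of faces, the case of one face being trivial. By Lemma \ref{lem:theta}, it is enough to cut $D$ into two light discs along a path with at most $2$ edges. A chord of $C$ inside $D$ does this, so assume that there is none.

Let $m_v$ be the number of faces of $D$ at $v\in C$. By Euler's formula, $\sum_{v\in C}(3-m_v)$ is $6$ minus the inner curvature, so $m_v\le2$ for some $v$. Let $u,w$ be the neighbours of $v$ on $C$. Since there is no chord and $D$ is not a single face, the faces of $D$ at $v$ are $uvv'$ and $vv'w$ with an interior vertex $v'$. The path $uv'w$ cuts $D$ into two discs, with boundary lengths $4$ and $|C|$, and both are light.
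\end{proof}

If $G$ were the union of two light discs with a common boundary $C$, then Lemmas \ref{lem:flag} and \ref{lem:light} would give $S=F(C)+F(C)=0$. So Theorem \ref{thm:lower} follows from Theorem \ref{thm:graph} below.

\subsection{The reworded problem}\label{sec:reworded}

\begin{theorem}\label{thm:graph}
Let $G$ be a flag triangulation of a connected closed surface. If $G$ has a nice $7$-colouring and is not $6$-regular, then the surface is a sphere and some cycle of $G$ cuts it into two light discs.
\end{theorem}

\begin{proof}
All degrees are $4$, $5$ or $6$; a vertex of degree $k$ will be called a $k$-vertex. It suffices to find a light disc with total curvature at least $7$. Indeed, the curvatures of all vertices add up to $6$ times the Euler characteristic. The surface is then a sphere, the sum is $12$, and the complementary disc has inner curvature at most $5$.

We will use the following facts without further mention. As $G$ is flag, every link is an induced cycle, and two adjacent vertices have exactly two common neighbours. Consequently the faces meeting a given edge, or a given face, form a disc: a vertex repeated on its boundary would be a third common neighbour. Also, a $6$-vertex and its neighbours carry every colour exactly once.

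For a vertex $v$ of degree $m$ we use the following notation, with indices modulo $m$. The link of $v$ is $v_0\dots v_{m-1}$, the colour of $v$ is $*$, and the colour of $v_i$ is $i$. The vertex \emph{beyond} the edge $v_iv_{i+1}$ is the common neighbour $e_i\ne v$ of $v_i$ and $v_{i+1}$. If $v_i$ is a $5$-vertex, then $e_{i-1}$ and $e_i$ are adjacent. If $v_i$ is a $6$-vertex, let $c_i$ be its neighbour between $e_{i-1}$ and $e_i$. No $e_i$ or $c_i$ is equal or adjacent to $v$.

\medskip
\noindent{\bf Case 1:} there is no $4$-vertex.

Let $v$ be a $6$-vertex. Since $e_i$ is within distance $2$ of $v,v_{i-1},\dots,v_{i+2}$, its colour is $i+3$ or $i+4$. The vertices $e_{i-1}$ and $e_i$ are distinct neighbours of $v_i$, so if the second option holds for $i-1$, it holds for $i$ too. Thus the same option holds for all $i$. Reversing the direction of the link exchanges the two options, and we obtain this rule:
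\begin{quote}
The link of a $6$-vertex can be directed so that the vertex beyond each edge has the colour of the vertex opposite to the start of that edge.
\end{quote}
Direct the link of $v$ in this way, so that $e_i$ has colour $i+3$.

Suppose $v_0$ is a $6$-vertex. Its link is $v,v_{-1},e_{-1},c_0,e_0,v_1$, with colours $*,5,2,4,3,1$. Beyond $vv_{-1}$ lies $v_{-2}$, of colour $4$, so this is the direction given by the rule at $v_0$. Hence the vertices beyond $v_{-1}e_{-1}$ and $e_0v_1$ have colours $3$ and $5$. If $v_{-1}$ were a $5$-vertex, the first of them would be $e_{-2}$, of colour $1$. If $v_1$ were a $5$-vertex, the second would be $e_1$, of colour $4$. So $v_{-1}$ and $v_1$ are $6$-vertices. Repeating this argument shows that $G$ is $6$-regular, which is excluded. Therefore all $v_i$ are $5$-vertices.

Suppose next that $e_0$ is a $6$-vertex, with link $e_{-1},v_0,v_1,e_1,f,f'$. Then $f$ or $f'$ has colour $5$. But $f$ and $e_2$ are distinct neighbours of $e_1$, while $f'$ and $v_{-1}$ are distinct neighbours of $e_{-1}$, and both $e_2$ and $v_{-1}$ have colour $5$. So all $e_i$ are $5$-vertices as well.

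If $G$ has no $6$-vertex, let $v$ be any vertex; again all $v_i$ and $e_i$ are $5$-vertices. In both situations, the faces meeting the face $v_0v_1e_0$ form a disc of inner curvature $3$. It is bounded by a $6$-cycle containing $v_2,e_1,e_{-1},v_{-1}$, so its total curvature is at least $7$.

\medskip
\noindent{\bf Case 2:} there are two adjacent $4$-vertices $w,w'$.

The faces meeting $ww'$ form a disc $D$ of inner curvature $4$. Its boundary is a cycle $abcd$, where $b,d$ are the common neighbours of $w,w'$. The six vertices of $D$ have different colours. A neighbour of $b$ or $d$ outside $D$ is adjacent to $a$ or $c$. So it is within distance $2$ of all six vertices, and has the seventh colour. Thus $b$ and $d$ have degree at most $5$. If one of them has degree $4$, the total curvature is at least $7$. Otherwise their fifth neighbours have the same colour and are both adjacent to $a$, so they coincide. Then $a$ is a $4$-vertex, and the total curvature is at least $8$.

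\medskip
\noindent{\bf Case 3:} there are $4$-vertices, but no two are adjacent.

Let $v$ be any $4$-vertex. Each $e_i$ is within distance $2$ of $v,v_0,\dots,v_3$, and $e_{i-1},e_i$ are distinct neighbours of $v_i$. So $e_0,e_2$ have one of the two remaining colours and $e_1,e_3$ have the other. Therefore $c_i$, if it exists, has colour $i+2$. Moreover $e_i\ne e_{i+2}$, since otherwise $v_{i+1}$ and $v_{i+2}$ would have three common neighbours. Hence all the vertices $v,v_i,e_i,c_i$ are distinct. We need three observations.

(i) \emph{$v_i$ and $v_{i+1}$ are not both $5$-vertices.} Otherwise $e_i$ is adjacent to $e_{i-1}$ and $e_{i+1}$, which have the same colour.

(ii) \emph{If $v_i$ is a $5$-vertex, then $e_{i-1}$ and $e_i$ are not both $6$-vertices.} Take $i=0$ and suppose that they are. By (i), the links of $e_0$ and $e_3$ have the form $e_3,v_0,v_1,c_1,g,f$ and $e_0,v_0,v_3,c_3,g',f$. Both pairs $g,f$ and $g',f$ carry the colours $*$ and $2$. So the neighbours $g,g'$ of $f$ have the same colour and coincide. This gives $e_0$ and $e_3$ three common neighbours.

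(iii) \emph{If $v_i$ and $v_{i+1}$ are $6$-vertices, then $e_i$ has degree at most $5$, and its fifth neighbour $z_i$, if any, has colour $*$.} Indeed, $c_i,v_i,v_{i+1},c_{i+1}$ carry the colours $0,1,2,3$. Any other neighbour of $e_i$ is adjacent to $c_i$ or $c_{i+1}$ and is different from $e_{i\pm1}$, so it cannot have the colour of $e_{i\pm1}$. Only $*$ is left.

\smallskip
\noindent{\bf Case 3a:} some $4$-vertex $v$ has two neighbours of degree $5$.

By (i) we may assume that $v_0,v_2$ are $5$-vertices and $v_1,v_3$ are $6$-vertices. The faces at $v_0,\dots,v_3$ form a disc $D$ of inner curvature $4$, bounded by $e_0c_1e_1e_2c_3e_3$. By (ii), each of the pairs $e_3,e_0$ and $e_1,e_2$ has curvature at least $1$. So we are done unless $c_1,c_3$ are $6$-vertices and, up to symmetry, $e_1$ is a $5$-vertex and $e_2$ is a $6$-vertex. In that situation we have the following links:
\[
\begin{array}{ll}
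e_1:\ c_1,v_1,v_2,e_2,f;\qquad & e_2:\ e_1,v_2,v_3,c_3,g,f;\\
c_1:\ e_0,v_1,e_1,f,f',f'';\qquad & c_3:\ e_3,v_3,e_2,g,g',g''.
\end{array}
\]
The pair $f,g$ carries the colours $*,0$, and each of the triples $f,f',f''$ and $g,g',g''$ carries $*,0,2$. Neither $f''$ nor $g''$ has colour $0$, as they are different from $v_0$ and within distance $2$ of it.

If $f$ had colour $0$, so would $g'$. Both are adjacent to $g$, so $f=g'$ and $fc_3$ would be a chord of the link of $e_2$. Hence $f$ has colour $*$, and its neighbours $g$ and $f'$ both have colour $0$. So $g=f'$ and $f$ is a $4$-vertex. It is not in $D$, because the only vertex of colour $*$ in $D$ is $v$. Adding the faces $c_1e_1f$ and $e_1e_2f$ to $D$, we get a disc with boundary length $6$, inner curvature $5$ and total curvature at least $7$.

\smallskip
\noindent{\bf Case 3b:} every $4$-vertex has at most one neighbour of degree $5$.

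Take a $4$-vertex $v$; we may assume that $v_1,v_2,v_3$ are $6$-vertices. By (iii), $e_1$ and $e_2$ have degree at most $5$. If both had degree $5$, the neighbours $z_1,z_2$ of $c_2$ would coincide, and $c_2$ would be a $4$-vertex with two neighbours of degree $5$. So by symmetry we may assume that $e_1$ is a $4$-vertex. The faces at $v,v_1,v_2,e_1$ form a disc $D$ of inner curvature $4$, bounded by $v_0e_0c_1c_2e_2v_3$.

If $v_0$ is a $5$-vertex, add the faces $v_0e_0e_3$ and $v_0e_3v_3$. The new disc has boundary $e_3e_0c_1c_2e_2v_3$ and inner curvature $5$. By (ii) and (iii), its total curvature is at least $7$.

If $v_0$ is a $6$-vertex, then by (iii) the total curvature of $D$ is at least $7$, unless $e_0,e_2$ are $5$-vertices and $c_1,c_2$ are $6$-vertices. In that situation the links of $c_1$ and $c_2$ are $c_2,e_1,v_1,e_0,z_0,f$ and $c_1,e_1,v_2,e_2,z_2,f$. The neighbours $z_0,z_2$ of $f$ both have colour $*$, so they coincide. This gives $c_1$ and $c_2$ three common neighbours, which is impossible.
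\end{proof}

This completes the proof of Theorem \ref{thm:lower}. The corollary follows by looking at the unit sphere around a point where many colours meet, a standard device in the planar problem (see for example \cite{v}).

\begin{proof}[Proof of Corollary \ref{cor:space}]
We may assume that the tiles are closed. Finitely many of them meet a unit cube, and none meets two opposite faces. By Lebesgue's covering theorem, such a cover of a $3$-dimensional cube has a point $x$ lying in four of the sets. These four tiles have different colours. The sphere of radius $1$ around $x$ misses them, by condition 1), and misses all other tiles of their colours, by condition 2). By Theorem \ref{thm:lower}, at least $8$ further colours occur on this sphere.
\end{proof}

\subsection{Eight colours on a subdivided icosahedron}\label{sec:eight}

Let $I_n$ be the surface of the regular icosahedron of edge length $n$, with its intrinsic metric. We call its twelve vertices \emph{corners}. Let $G_n$ be its subdivision into unit triangles.

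\begin{theorem}\label{thm:ico}
If $n$ is a sufficiently large multiple of $7$, then $G_n$ has a nice $8$-colouring.
\end{theorem}

\noindent{\bf Notations and preliminary remarks}

\smallskip
Let $\omega=e^{i\pi/3}$ and let $\Lambda=\mathbb Z[\omega]$ be the triangular grid. The \emph{class} of a grid point is given by the ring homomorphism $\cl:\Lambda\to\mathbb F_7$ with $\cl(\omega)=5$. Its kernel is $L=(2+\omega)\Lambda$. Two points of one class are at least $\sqrt7$ apart, so the classes form a nice colouring; this is Isbell's colouring. As $5$ is a primitive root modulo $7$, the motions $z\mapsto\omega^kz+t$ ($t\in\Lambda$) induce all affine permutations of the classes.

A \emph{state} is a bijection $\sigma:\mathbb F_7\cup\{\infty\}\to\{0,\dots,7\}$. It gives the colour $\sigma(x)$ to class $x$ and leaves $\sigma(\infty)$ unused. The \emph{move} $t_x$ exchanges $\sigma(x)$ and $\sigma(\infty)$. The point of this definition is the following:
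\begin{equation}\label{eq:move}
\text{if $\sigma,\sigma'$ are equal or differ by a move, then $\sigma(x)\ne\sigma'(y)$ for classes $x\ne y$.}
\end{equation}

Let $7\mid n$. Away from the corners, $I_n$ has orientation-preserving isometric charts that unfold its faces onto triangles of $n\Lambda$. Two charts differ by a map $z\mapsto\omega^kz+t$ with $t\in n\Lambda\subseteq L$, which multiplies classes by $5^k$. States on $I_n$ are understood in charts and relabelled accordingly when the chart changes. The relabelling does not depend on $n$, so we may also speak of states on $I_1$. A neighbourhood of a corner is a piece of \emph{the cone}, obtained from the sector $0\dg\le\arg z\le300\dg$ by identifying $z\ge0$ with $\omega^5z$.

A \emph{pattern} on the plane, the cone or $I_1$ consists of finitely many \emph{nodes}, including all corners, finitely many curves called \emph{walls}, which meet or end only at nodes, and a locally constant choice of a state on the rest. The states on the two sides of a wall must differ by a move. A point of a wall gets either of these two states.

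A \emph{junction} is a pattern on the plane or the cone whose walls are rays from the origin. Its \emph{word} is the cyclic sequence of moves met counterclockwise. A junction is \emph{good} if there are a constant $B$ and a nice colouring of the whole grid, called its \emph{model}, in which each vertex $z$ with $|z|>B$ is coloured according to the state of some point within distance $B$ of $z$. Permuting the eight colours keeps a junction good, so the state in one of its sectors can be prescribed.

\begin{lemma}\label{lem:plane}
In the plane there are good junctions with the words
\begin{equation}\label{eq:words}
(t_xt_y)^3\quad(x\ne y),\qquad\quad t_xt_yt_x\,t_z\,t_yt_xt_y\,t_z\quad(y-x=z-y\ne0).
\end{equation}
\end{lemma}

\begin{proof}
By the affine symmetry we may take $(x,y,z)=(0,1,2)$. The vectors $f_1=3-2\omega$ and $f_2=2+\omega$ form a basis of $L$. Give the vertices $if_1+jf_2$, $if_1+jf_2+1$ and $if_1+jf_2+2$ the colours $a(i,j)$, $b(i,j)$ and $c(i,j)$ below, always using the first line that applies:
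\[
a=\begin{cases}3&i,j\ge1\\1&i>j\\2&i\le j\end{cases}\qquad
b=\begin{cases}4&i,j\le0\\2&i\ge j\\1&i<j\end{cases}\qquad
c=\begin{cases}3&i+j\le0\\4&i+j\ge1.\end{cases}
\]
The other four classes get the other four colours.

The grid vectors of length at most $2$ in class $1$ are $1,1-f_1,1-f_2$, and those in class $2$ are $2,2-f_1,2-f_2$. So we must compare $b(i,j)$ with $a(i',j')$, and $c(i,j)$ with $a(i',j')$ and $b(i',j')$, where $(i',j')$ is $(i,j)$, $(i+1,j)$ or $(i,j+1)$.
\begin{itemize}
\item If $b(i,j)=1$, then $i'\le j'$, so $a(i',j')\ne1$.
\item If $b(i,j)=2$, then $i'\ge1$, so $a(i',j')\ne2$.
\item If $c(i,j)=3$, then $i'+j'\le1$, so $a(i',j')\ne3$.
\item If $c(i,j)=4$, then $i'+j'\ge1$, so $b(i',j')\ne4$.
\end{itemize}
Thus the colouring is nice. The lines $i=0$, $j=0$ and $i=\pm j$ cut the plane into eight sectors. Starting from the sector $0<-j<i$, the triples $abc$ in them are
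\[
124,\ 324,\ 314,\ 214,\ 213,\ 243,\ 143,\ 123.
\]
This is a good junction with the word $t_0t_1t_0t_2t_1t_0t_1t_2$.

For $(t_0t_1)^3$, replace $4$ by $3$ in the definition of $b$ and put $c=4$ everywhere. The only new check is that $b(i,j)=3$ implies $\min(i',j')\le0$, and so $a(i',j')\ne3$.
\end{proof}

\begin{lemma}\label{lem:cone}
There is a good junction on the cone.
\end{lemma}

\begin{proof}
Divide the cone into nine sectors of angle $33\frac13{}\dg$, with one wall at $15\dg$. Class $0$ always has colour $0$, and the colours of the classes of $1,\omega,\dots,\omega^5$ are as follows.
\[
\renewcommand{\arraystretch}{1.15}
\begin{array}{r@{\ \text{to}\ }l|cccccc|c}
\multicolumn{2}{c|}{\arg z\text{ in degrees}}&1&\omega&\omega^2&\omega^3&\omega^4&\omega^5&\text{unused}\\\hline
0&15&1&2&7&4&6&5&3\\
15&48\frac13&1&2&3&4&6&5&7\\
48\frac13&81\frac23&1&2&3&4&6&7&5\\
81\frac23&115&1&2&3&4&5&7&6\\
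115&148\frac13&6&2&3&4&5&7&1\\
148\frac13&181\frac23&6&2&3&4&5&1&7\\
181\frac23&215&6&7&3&4&5&1&2\\
215&248\frac13&2&7&3&4&5&1&6\\
248\frac13&281\frac23&2&7&3&6&5&1&4\\
281\frac23&300&2&7&4&6&5&1&3
\end{array}
\]
Consecutive rows differ by a move. The identification $z\sim\omega^5z$ turns the first row into the last, so these two rows describe one sector. Hence we have a junction. Colour every vertex by the state of its sector, and give colour $0$ to the origin. Let $z,z'$ be vertices at graph distance $1$ or $2$, with $|z|\ge|z'|$.

Suppose first that $|z|>3$. We claim that the angle between $z$ and $z'$ at the origin is less than $33\frac13{}\dg$. If $|z|\ge4$, it is at most $\arcsin\frac24=30\dg$. Otherwise $z$ is $2+2\omega$ or $3+\omega$ up to symmetry, and the largest angle occurs at one of the six points $z+2\omega^k$. For $2+2\omega$ it is $30\dg$. For $3+\omega$ it is attained at $3-\omega$ and equals $\arccos(8/\sqrt{91})<33.1\dg$. So $z$ and $z'$ lie in equal or neighbouring sectors. They have different classes in a common chart, and \eqref{eq:move} applies.

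It remains to check the vertices with $|z|\le3$. Colour $0$ occurs at the origin and at the five points $(2+\omega)\omega^j$. The other $25$ vertices get these colours:
\[
\begin{array}{r|ccccc}
j&0&1&2&3&4\\\hline
\omega^j&1&2&3&4&5\\
(1+\omega)\omega^j&4&5&1&6&7\\
2\omega^j&6&7&6&2&3\\
(1+2\omega)\omega^j&3&4&5&1&2\\
3\omega^j&5&1&2&3&4
\end{array}
\]
Up to a rotation of the cone, each of the colours $1,\dots,5$ occupies the points $1$, $3\omega$, $(1+2\omega)\omega^3$ and one of $(1+\omega)\omega^2$, $2\omega^2$. Colour $6$ occupies $2$, $2\omega^2$, $(1+\omega)\omega^3$, and colour $7$ occupies $2\omega$, $(1+\omega)\omega^4$. By the law of cosines, with angles measured the shorter way around the cone, any two of these points of equal colour are at least $\sqrt7>2$ apart.
\end{proof}

The next lemma is a variant of the classical presentation of the symmetric group by transpositions with a common element. We need it with only the relations that Lemma \ref{lem:plane} provides.

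\begin{lemma}\label{lem:group}
Let $\Gamma$ be the group with generators $t_x$ $(x\in\mathbb F_7)$ whose relators are the squares $t_x^2$ and the words \eqref{eq:words}. Then $t_x\mapsto(x\ \infty)$ is an isomorphism from $\Gamma$ to the symmetric group on $\mathbb F_7\cup\{\infty\}$.
\end{lemma}

\begin{proof}
The map is a well-defined surjection, so it is enough to show $|\Gamma|\le8!$. Put $u_{xy}=t_xt_yt_x=t_yt_xt_y$. Call a triple $\{x,y,z\}$ \emph{commuting} if $u_{xy}$ commutes with $t_z$. Conjugation by $t_x$ shows that this does not depend on the order of $x,y,z$. Arithmetic progressions are commuting by \eqref{eq:words}.

If $\{w,x,y\}$, $\{w,x,z\}$ and $\{w,y,z\}$ are commuting, then $t_z$ commutes with $u_{wx}u_{wy}u_{wx}=t_wu_{xy}t_w=u_{xy}$, so $\{x,y,z\}$ is commuting. Every triple in $\mathbb F_7$ that is not a progression is an affine image of $\{1,2,4\}$, and $(0,1,2)$, $(0,2,4)$, $(0,4,1)$ are progressions. Hence all triples are commuting.

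Therefore conjugation by $u_{xy}$ exchanges $t_x,t_y$ and fixes the other generators. It follows that the involutions $s_0=t_0$ and $s_i=u_{i-1,i}$ ($1\le i\le6$) generate $\Gamma$, and that $s_i,s_j$ commute when $|i-j|\ge2$. Also $s_1s_0s_1=t_1=s_0s_1s_0$ and $s_is_{i+1}s_i=u_{i-1,i+1}=s_{i+1}s_is_{i+1}$ for $1\le i\le5$. These are the Coxeter relations of the symmetric group on $8$ elements.
\end{proof}

\begin{lemma}\label{lem:pattern}
There is a pattern on $I_1$ that coincides with a good junction near each of its nodes.
\end{lemma}

\begin{proof}
Put the junction of Lemma \ref{lem:cone} on a small disc around each corner. Connect the twelve discs by eleven disjoint thin bands, attached away from the walls, so that the union is a topological disc. Since the moves generate the symmetric group, we can put walls across each band that lead from the state at one end to the state at the other.

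The rest of $I_1$ is a disc $E$ without corners, so the classes can be labelled consistently on it. The walls arriving at $\partial E$ spell a word $W$ that takes a state back to itself. By Lemma \ref{lem:group}, $W$ can be turned into the empty word by finitely many insertions and deletions of relators.

We draw these steps in consecutive concentric annuli of $E$, going inwards; this is the usual dual of a van Kampen diagram. Walls not involved in a step run straight across its annulus. For a relator $t_x^2$ the two walls involved are joined to each other, and for a word \eqref{eq:words} they end at a new node. Relators act trivially on states, so the states extend over each annulus, and the innermost disc gets a single state.

The reverse of each word \eqref{eq:words} is a cyclic shift of itself. So the word around a new node is one of \eqref{eq:words}, both for an insertion and for a deletion. By bending the walls near the node, we make them follow the rays of the corresponding junction of Lemma \ref{lem:plane}.
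\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ico}]
Fix the pattern of Lemma \ref{lem:pattern}. Choose $\delta>0$ so that the discs of radius $2\delta$ around the nodes are disjoint and the pattern is a good junction in each. Enlarge everything by the factor $n$.

Colour the vertices within distance $\delta n$ of a node by the model of its junction. If the node is not a corner, we first translate the model by the point of $L$ nearest to the node. Colour every other vertex by the state at that vertex. Then there is a $B$, independent of $n$, such that each vertex farther than $B$ from all nodes is coloured according to a state occurring within distance $B$ of it.

Let $z,z'$ have graph distance $1$ or $2$. If both are within $\delta n$ of the same node, their colours differ because the model is nice. Otherwise both are at distance at least $\delta n-2$ from all nodes. On $I_1$, every point other than a node has a neighbourhood containing only one state, or two states that differ by a move. By compactness, for large $n$ the same holds for the disc of radius $B+2$ around $z$ in $I_n$. So the colours differ by \eqref{eq:move}.
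\end{proof}

\subsection{Converting the colouring back to a tiling}\label{sec:back}

Cut each unit triangle of $G_n$ into three kites by joining its centre to the midpoints of its sides. The \emph{cell} of a vertex is the union of the kites containing it. Its diameter is at most $2/\sqrt3$.

\begin{lemma}\label{lem:cells}
For large $n$, if two cells have distance less than $\sqrt{7/3}$, then their vertices have graph distance at most $2$.
\end{lemma}

\begin{proof}
In the plane this is the familiar computation for Isbell's tiling. The cells of $0$ and $2+\omega$ have distance $\sqrt{7/3}$. Up to symmetry, every other vertex at graph distance at least $3$ from $0$ has modulus at least $3$, and $3-2/\sqrt3>\sqrt{7/3}$.

For large $n$ it only remains to consider the cone. A shortest segment between the two cells subtends at most $150\dg$ at the origin. So this segment and the two kites containing its ends lie in four consecutive $60\dg$ sectors of the grid. Cut the cone along a ray bounding the fifth sector and lay it in the plane. By the planar case, the two vertices are joined by a path of length at most $2$ in $\Lambda$. Now collapse the missing sixth sector onto the cut, preserving graph distances from the origin. This takes edges of $\Lambda$ to edges or vertices of the cone, so we get such a path on the cone too.
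\end{proof}

\begin{lemma}\label{lem:map}
There are a homeomorphism $\Phi$ from $I_1$ to the unit sphere and a $\mu>0$ such that $\Phi$ multiplies every intrinsic distance by a factor between $\mu$ and $1.3\mu$.
\end{lemma}

\begin{proof}
The symmetry planes of the icosahedron cut its surface into $120$ triangles with angles $30\dg,90\dg,60\dg$, and the sphere into $120$ triangles with angles $36\dg,90\dg,60\dg$. Use polar coordinates at the smallest angle, and rescale the flat triangle. The two triangles become
\[
\{0\le\varphi\le\tfrac\pi6,\ \rho\cos\varphi\le1\}\quad\text{and}\quad\{0\le\psi\le\tfrac\pi5,\ h\le H(\psi)\},
\]
where $\tan H(\psi)\cos\psi=\frac{\sqrt5-1}2$. Here $0.5535<H<0.6524$. Define
\[
\psi=1.2\varphi,\qquad h=\rho\,g(\varphi),\qquad g(\varphi)=H(1.2\varphi)\cos\varphi.
\]
This is a homeomorphism of the triangles taking sides to sides, so it extends by reflections to a homeomorphism $\Phi$. In orthonormal polar frames its differential is $(x,y)\mapsto g\cdot(x+sy,\,qy)$, where
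\[
q=1.2\,\frac{\sin h}h,\qquad s=\frac{g'}g=1.2\,\frac{\sin2H}{2H}\tan(1.2\varphi)-\tan\varphi.
\]
The bounds on $H$ give $1.11\le q\le1.2$ and $0.88\le1.2\frac{\sin2H}{2H}\le0.97$. The ratio $\tan(1.2\varphi)/\tan\varphi$ increases from $1.2$ to less than $1.26$. Hence $0\le s\le0.13$. In particular $g$ is increasing, and $g(\pi/6)/g(0)<1.021$.

From $2s|xy|\le0.07x^2+0.25y^2$ and $2s|xy|\le0.5x^2+0.04y^2$ we get
\[
0.93(x^2+y^2)\le(x+sy)^2+q^2y^2\le1.5(x^2+y^2).
\]
So the ratio of the largest and smallest stretching factors of $\Phi$ is at most $1.021\sqrt{1.5/0.93}<1.3$. Integrating along shortest paths in both surfaces proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
On a sphere of radius $r$, Euclidean distance $1$ corresponds to the angle $\theta=2\arcsin\frac1{2r}$, which tends to $0$ as $r$ grows. Since $2.6<\sqrt7$, for every large $r$ there is a multiple $n$ of $7$, large enough for Theorem \ref{thm:ico} and Lemma \ref{lem:cells}, with
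\[
\frac{2.6\,\mu}{\sqrt3\,n}<\theta<\frac{\sqrt7\,\mu}{\sqrt3\,n}.
\]
Colour the cells of $G_n$ by Theorem \ref{thm:ico}, shrink $I_n$ to $I_1$ and apply $\Phi$. The left-hand side bounds the angular diameter of each image from above. By Lemma \ref{lem:cells}, the right-hand side bounds the angular distance of two images of equal colour from below. Assigning each boundary point to one of the cells containing it, we get the required tiling.
\end{proof}

\section{Concluding remarks}

\begin{remark}
The radius in Theorem \ref{thm:lower} is close to optimal. Project a regular dodecahedron onto the sphere and give opposite faces the same colour. This known colouring (see \cite{m,si}) has tiles of diameter $2r/\sqrt3$, and opposite tiles have distance $2r\sqrt{2/3}$. So it is nice for $\sqrt{3/8}<r<\sqrt3/2$. Hence the supremum of the radii that admit a nice $7$-covering lies in $[\sqrt3/2,1]$. We do not know its exact value.
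\end{remark}

\begin{remark}
We have not estimated $r_0$ in Theorem \ref{thm:upper}, and we do not know whether $8$ colours suffice for every radius. For $\mathbb R^3$, the number of colours needed in a nice covering is now between $12$ and $15$.
\end{remark}

\begin{remark}
Voronov \cite{v}, following an observation of Pálvölgyi, asked whether the lower bound for nice colourings of spheres also holds for all colourings that avoid an interval of distances around $1$. Theorem \ref{thm:upper} shows that $8$ colours suffice on a large sphere if the interval is short enough. Theorem \ref{thm:lower} gives the lower bound $8$ for those colourings in which ``having the same colour and being closer than $1$'' is an equivalence relation, because its classes can then serve as tiles. Our argument does not settle the general case.
\end{remark}

\begin{thebibliography}{99}

\bibitem{a} P. Ágoston, A lower bound on the number of colours needed to nicely colour a sphere, arXiv:2404.14398 (2024). Preliminary version in Proceedings of CCCG 2020.

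\bibitem{cv} D. Cherkashin, V. Voronov, On the chromatic number of 2-dimensional spheres, \emph{Discrete Comput. Geom.} 71 (2024), 467--479.

\bibitem{c} D. Coulson, A 15-colouring of 3-space omitting distance one, \emph{Discrete Math.} 256 (2002), 83--90.

\bibitem{dg} A. D. N. J. de Grey, The chromatic number of the plane is at least 5, \emph{Geombinatorics} 28 (2018), 18--31.

\bibitem{kkv} M. Koshelev, A. Kupavskii, V. Voronov, Ordinary and measurable colorings of Euclidean three-space, arXiv:2610.18907 (2026).

\bibitem{m} G. Malen, Measurable colorings of $\mathbb S^2_r$, \emph{Geombinatorics} 24 (2015), 172--180.

\bibitem{oai} OpenAI, The Euclidean plane is not five-colorable, preprint (2026), \url{github.com/openai/math}.

\bibitem{rt} R. Radoičić, G. Tóth, Note on the chromatic number of the space, in: \emph{Discrete and Computational Geometry: The Goodman--Pollack Festschrift}, Springer (2003), 695--698.

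\bibitem{si} T. Sirgedas, The surface of a sufficiently large sphere has chromatic number at most 7, arXiv:2107.11900 (2021).

\bibitem{t} C. Thomassen, On the Nelson unit distance coloring problem, \emph{Amer. Math. Monthly} 106 (1999), 850--853.

\bibitem{v} V. Voronov, The chromatic number of the plane with an interval of forbidden distances is at least 7, arXiv:2304.10163 (2023).

\end{thebibliography}

\end{document}
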